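\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cs}{\mathcal C_{\le 2\ell}^*}
\allowdisplaybreaks
\begin{document}

\title{\bf\Large Sharp bounds for oriented trees in digraphs\\ without short non-directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a digraph of minimum semidegree at least $d$ in which every cycle of length between $3$ and $2\ell$ is directed. Lu and Chen (2025) proved that $D$ contains all oriented trees with at most $\ell d$ edges and maximum degree at most $d$. We show that, for all $\ell\ge2$ and $d\ge3$, the best possible replacement for $\ell d$ is within an absolute constant factor of $(d-1)^{\ell/2}+(d-1)^{\lceil\ell/2\rceil}/\ell$. For every fixed odd $\ell=2b+1\ge3$, we determine it asymptotically: it equals $\bigl(2b^b/(b+1)^{b+1}+o(1)\bigr)d^{b+1}$.
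\end{abstract}

\section{Introduction}
Minimum degree $d$ forces all trees with $d$ edges in a graph, and it forces larger trees once short cycles are excluded. Brandt and Dobson \cite{Brandt} and Sacl\'e and Wo\'zniak \cite{Sacle} gained a factor of two for graphs of girth at least $5$ and for graphs without $4$-cycles, respectively. For larger girth, Jiang \cite{Jiang} improved a result of Haxell and \L uczak \cite{Haxell} and settled a conjecture of Dobson.

\begin{theorem}[Jiang \cite{Jiang}]\label{thm-J}
A graph of girth at least $2\ell+1$ and minimum degree at least $d$ contains every tree with at most $\ell d$ edges and maximum degree at most $d$.
\end{theorem}

Much more is true if the degrees of the tree stay away from $d$.

\begin{theorem}[Sudakov and Vondr\'ak \cite{SV}]\label{thm-SV}
Fix $\ell\ge2$ and $0<\varepsilon\le1/(2\ell)$, and let $d$ be large. A graph of girth at least $2\ell+1$ and minimum degree $d$ contains every tree with at most $\varepsilon d^\ell/4$ vertices and maximum degree at most $(1-2\varepsilon)d-2$.
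\end{theorem}

As noted in \cite{SV}, the method still applies when the maximum degree is $d-C\ell\log d$. It does not cover trees of maximum degree $d$.

We turn to digraphs, which are finite and have neither loops nor parallel arcs. Two opposite arcs are allowed, and a digraph without such a pair is an \emph{oriented graph}. The \emph{minimum semidegree} $\delta^0(D)$ is the least of all in-degrees and out-degrees of $D$. The \emph{minimum pseudo-semidegree} $\bar\delta^0(D)$ is the least positive one, or $0$ if there is none. Girth and the maximum degree $\Delta$ refer to the underlying graph. We call $D$ \emph{$\Cs$-free} if every oriented cycle in $D$ of length between $3$ and $2\ell$ is directed. Stein and Trujillo-Negrete \cite{Stein} asked whether Theorem \ref{thm-J} extends to oriented graphs, and Lu and Chen \cite{LC} proved the following stronger statement.

\begin{theorem}[Lu and Chen \cite{LC}]\label{thm-LC}
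Let $T$ be an oriented tree with $k$ edges. Every $\Cs$-free digraph $D$ with $\delta^0(D)\ge\max\{k/\ell,\Delta(T)\}$ contains $T$.
\end{theorem}

Let $\tau(\ell,d)$ be the largest $k$ such that every $\Cs$-free digraph $D$ with $\delta^0(D)\ge d$ contains every oriented tree with at most $k$ edges and maximum degree at most $d$. Theorem \ref{thm-LC} says that $\tau(\ell,d)\ge\ell d$. A lemma in its proof also gives $\tau(\ell,d)\ge\lfloor(d-1)^{\ell/2}\rfloor$; see Lemma \ref{lem-LC} below. Our first result determines the order of $\tau(\ell,d)$ uniformly in both parameters.

\begin{theorem}\label{thm-1}
There are absolute constants $c,C>0$ such that, for all $\ell\ge2$ and $d\ge3$,
\[
c\left((d-1)^{\ell/2}+\frac{(d-1)^{\lceil\ell/2\rceil}}{\ell}\right)\le\tau(\ell,d)\le
C\left((d-1)^{\ell/2}+\frac{(d-1)^{\lceil\ell/2\rceil}}{\ell}\right).
\]
The upper bound holds even if the hosts are restricted to oriented graphs of girth at least $2\ell+1$.
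\end{theorem}

In particular, the term $k/\ell$ in Theorem \ref{thm-LC} can be replaced with $C'k^{1/\lceil\ell/2\rceil}$ for an absolute constant $C'$, and this exponent is optimal for every $\ell$. For odd $\ell$, we also find the leading constant.

\begin{theorem}\label{thm-2}
For every fixed $b\ge1$, as $d\to\infty$,
\[
\tau(2b+1,d)=\left(\frac{2b^b}{(b+1)^{b+1}}+o(1)\right)d^{b+1}
\quad\text{and}\quad
(2-o(1))d^b\le\tau(2b,d)\le(4+o(1))d^b .
\]
\end{theorem}

For example, $\tau(3,d)\sim d^2/2$ and $\tau(5,d)\sim8d^3/27$. We do not determine the leading constant for even $\ell$.

An oriented tree is \emph{antidirected} if each of its vertices is a source or a sink. As in \cite{LC}, for such trees our lower bounds only need $\bar\delta^0(D)\ge d$.

Replacing each edge with two opposite arcs, we see that the lower bounds hold for graphs too. For $\ell\in\{2,3,5\}$, the exponent is optimal there as well. Indeed, if $d-1$ is a prime power, then projective planes and the constructions of Benson \cite{Benson} give a bipartite $d$-regular graph of girth $2\ell+2$ and diameter $\ell+1$. Take the smallest tree with vertices $u,v$ at distance $\ell+2$ in which all vertices at distance less than $\lceil\ell/2\rceil$ from $u$ or less than $\lfloor\ell/2\rfloor$ from $v$ have degree $d$. By parity, an embedding would put $u$ and $v$ at distance at most $\ell$, so it would use some vertex twice. For $\ell=2$, this also shows that the constant $2$ in the bound on $\tau(2b,d)$ cannot be increased.

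We embed trees by a self-avoiding tree-indexed random walk, following Sudakov and Vondr\'ak \cite{SV}. From their work we also take the ideas of fixing $d$ neighbors of each vertex and of watching a vertex only after the walk has approached it twice. Lemma \ref{lem-lead} and our treatment of short directed cycles adapt arguments of \cite{LC}. To accommodate vertices of degree close to $d$, we reserve balls around their images and steer the walk with a potential. For the upper bounds, we join vertices of a deep tree to their ancestors, in the spirit of the augmented trees of Alon, Kostochka, Reiniger, West and Zhu \cite{AKRWZ}. No dense graphs of large girth are needed.

\section{Preliminaries}
This section sets up an embedding procedure, proves the estimates needed to analyze it, and ends with the construction behind the upper bounds. Throughout, $\ell\ge2$, $d\ge3$, and
\[
q=d-1,\qquad a=\lceil\ell/2\rceil,\qquad b=\lfloor\ell/2\rfloor,\qquad
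\lambda=1+\frac1b,\qquad\gamma=\frac{b^b}{(b+1)^{b+1}}.
\]
Note that $2\le\lambda^b<3$ and $\gamma\lambda^b=1/(b+1)$, so $\gamma\le1/4$.

Paths and distances are taken in the underlying graph unless stated otherwise. We write $N^+(x)$ and $N^-(x)$ for the out- and in-neighborhood of $x$, and $|T|$ for the number of vertices of $T$. In a rooted tree $T$, every vertex is its own ancestor and descendant, $\hat v$ is the parent of $v$, and $T_v$ is the subtree formed by the descendants of $v$. The \emph{branches} are the components left by deleting the root. If $u$ has depth at least $h$, the \emph{chain} $C(u,h)$ consists of the $h$ ancestors of $u$ at distance less than $h$. Its \emph{top} is the ancestor of $u$ at distance $h$.

\begin{lemma}[Lu and Chen \cite{LC}]\label{lem-LC}
Let $D$ be $\Cs$-free, and let $T$ be an oriented tree with $k\le q^{\ell/2}$ edges and $\Delta(T)\le d$. If $\delta^0(D)\ge d$, or if $T$ is antidirected and $\bar\delta^0(D)\ge d$, then $D$ contains $T$.
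\end{lemma}

For $\ell=2$, this is the greedy embedding. For $\ell\ge3$, \cite[Lemma 9]{LC} gives the conclusion whenever $T$ has fewer than $q^\ell$ pairs of vertices at distance at least $\ell+2$, and there are at most $\binom k2$ such pairs.

A neighbor $y$ of $x$ \emph{leads from $x$ to $z$} if some path of length at most $\ell$ from $x$ to $z$ begins with the edge $xy$. For $X\subseteq V(D)$, let $\langle X\rangle\supseteq X$ be the set of vertices lying on paths of length at most $\ell$ with both ends in $X$.

\begin{lemma}\label{lem-lead}
Let $D$ be $\Cs$-free. For all $x,z\in V(D)$ and $\diamond\in\{+,-\}$, at most one vertex of $N^\diamond(x)$ leads from $x$ to $z$. Moreover, $|\langle X\rangle|\le2^{\ell+1}|X|^2$ for every $X\subseteq V(D)$.
\end{lemma}
\begin{proof}
Two such vertices would be joined by a path of length at most $2\ell-2$ in $D-x$. This gives a cycle of length between $3$ and $2\ell$ on which $x$ is a source or a sink, which is impossible. Hence, on a path of length at most $\ell$ with given ends, there are at most $2^i$ possibilities for the vertex reached after $i$ steps. The second assertion follows.
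\end{proof}

In Lemmas \ref{lem-weight}--\ref{lem-count}, $D$ is $\Cs$-free and $T$ is an oriented tree on $n\ge2$ vertices with $\Delta(T)\le d$. Either $\delta^0(D)\ge d$, or $T$ is antidirected and $\bar\delta^0(D)\ge d$. We assume that $q\ge C_0\ell^2$ for a large absolute constant $C_0$, and put
\[
s=\lceil\sqrt q\,\rceil,\qquad\theta=q-2s,\qquad\kappa=\theta/\lambda,\qquad\nu=n\theta^{-b}.
\]
We work in one of three settings, each with a parameter $\eta$.
\begin{itemize}
\item[(A)] $\ell$ is even, $n<2\theta^b$ and $\eta=1$.
\item[(B)] $\ell$ is odd, $n\le\gamma\theta^{b+1}/2$ and $\eta=1/(4b+4)$.
\item[(C)] $\ell$ is odd, $n\le(2-\varepsilon)\gamma\theta^{b+1}$ and $\eta=\varepsilon/(4b+4)$, where $0<\varepsilon<1$ and $q$ is large in terms of $\ell$ and $\varepsilon$.
\end{itemize}
In each of them, $n\le2\theta^a$ and $\nu\le\theta/2$.

Fix a linear order of $V(T)$ for breaking ties, and root $T$ at a vertex $r$, to be specified below. List the children $v$ of each vertex by decreasing $|T_v|$, and call the place of $v$ in this list its \emph{position}. A vertex is \emph{late} if its position is at least $\theta$. The \emph{rank} $\rho(v)$ is $0$ if $v$ has no late child, and otherwise is one more than the largest rank of a late child. By induction, $|T_v|\ge\theta^{\rho(v)}$, and
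\begin{equation}\label{eq-rank}
\text{if $\rho(v)\ge1$, then $|T_w|\ge\theta^{\rho(v)-1}$ for each of the first $\theta$ children $w$ of $v$.}
\end{equation}
Thus, all ranks are at most $b$.

Let $\iota(i)=1$ for $i\le s$ and $\iota(i)=2q/\max\{d-i,1\}$ for $s<i\le d$. Let $I(u)$ be the product of $\iota(i)$ over the positions $i$ of all non-root ancestors of $u$.

\begin{lemma}\label{lem-weight}
For every $j\ge0$, we have $\sum_{u:\,|T_u|\ge\theta^j}\theta^{\rho(u)}I(u)\le2n(n/\theta^j)^{1/10}$.
\end{lemma}
\begin{proof}
Let $W(v)$ be the corresponding sum for the rooted tree $T_v$. We show by induction that $W(v)\le2\xi|T_v|$, where $\xi=(|T_v|/\theta^j)^{1/10}$. We may assume $\xi\ge1$, as otherwise $W(v)=0$. Let $n_1\ge\dots\ge n_d$ be the orders of the subtrees at the children of $v$, padded with zeros. Then $n_i\le|T_v|/i$, and $\theta^{\rho(v)}\le1+\theta n_\theta$ by \eqref{eq-rank}. Hence,
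\[
W(v)\le2\xi\Bigl(1+\frac\theta2n_\theta+\sum_{i=1}^d\iota(i)i^{-1/10}n_i\Bigr).
\]
Since $q$ is large, $\iota(i)i^{-1/10}\le1$ for $i\le q/2$, and
$\sum_i\iota(i)i^{-1/10}\le s+2qs^{-1/10}(2+\ln d)\le q/4\le\theta/2$.
So for every $t$, the coefficients of $n_1,\dots,n_t$ in the bracket sum to at most $t$. By partial summation, the bracket is at most $1+\sum_in_i=|T_v|$.
\end{proof}

A non-root vertex is \emph{heavy} if it has rank $b$, and \emph{guided} if it has a heavy descendant at distance at most $b$. The \emph{core} $K$ consists of $r$ and all $v$ with $|T_v|\ge\theta^b$. It contains every guided vertex, and its non-root vertices have position at most $\nu$. If $c(u)$ is the number of children of $u$ in $K$, then counting the leaves of $K$ gives
\begin{equation}\label{eq-branching}
\sum_{u\in K}\max\{c(u)-1,0\}\le\nu .
\end{equation}
For $u\in K$, let $P_u$ consist of $u$ and the subtrees at its children outside $K$. These sets partition $V(T)$. Let $g(U)$ be the number of heavy vertices in $U$, and write $g=g(V(T))$. For $U\subseteq K$ and a branch $B$, put
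\[
\omega(U)=\sum_{u\in U}\ \sum_{i=0}^{\min\{\rho(u),b-1\}}\theta^{i-b},
\qquad\alpha(B)=|B|\theta^{-b}-g(B).
\]

\begin{lemma}\label{lem-core}
For every $U\subseteq K$, we have $\omega(U)+g(U)\le\theta^{-b}\sum_{u\in U}|P_u|+3$. In particular, for every branch $B$,
\begin{equation}\label{eq-omega}
\omega(K)+g\le\nu+3,\quad\ \omega(K\cap B)\le\alpha(B)+3,\quad\ \omega(K\setminus B)\le\nu-g-\alpha(B)+3.
\end{equation}
Moreover, $r$ can be chosen so that every branch $B$ satisfies
\begin{equation}\label{eq-root}
2\alpha(B)+g\le\nu.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq-rank}, $|P_u|\ge(\theta-1)\theta^{\rho(u)-1}-\max\{c(u)-1,0\}\theta^{b-1}$, and this is trivial when $\rho(u)=0$. Put $\xi=\theta^{-b}\sum_{u\in U}|P_u|\le\theta/2$. Using \eqref{eq-branching}, we get
\[
\omega(U)+g(U)\le\frac\theta{\theta-1}\sum_{u\in U}\theta^{\rho(u)-b}
\le\Bigl(\frac\theta{\theta-1}\Bigr)^2\Bigl(\xi+\frac12\Bigr)\le\xi+3.
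\]

For an edge $uv$, let $B_{uv}$ be the branch containing $v$ when $T$ is rooted at $u$. The ranks in $B_{uv}$, and hence $\alpha(B_{uv})$, depend only on this rooted subtree. Direct each edge from $u$ to $v$, with its ends named so that $\alpha(B_{uv})\ge\alpha(B_{vu})$. Let $r$ be a sink of this auxiliary orientation, and let $B=B_{rv}$. The vertices of the other branches at $r$ keep their ranks in $B_{vr}$, so
\[
\alpha(B)\le\alpha(B_{vr})\le(n-|B|)\theta^{-b}-(g-g(B))=\nu-g-\alpha(B).\qedhere
\]
\end{proof}

In setting (A), choose $r$ so that every branch has at most $n/2$ vertices; then no vertex is guided. In setting (B), let $r$ be a leaf. In setting (C), choose $r$ satisfying \eqref{eq-root}.

We now describe the procedure. For each $x\in V(D)$ and sign $\diamond$, fix a set $\Gamma^\diamond(x)\subseteq N^\diamond(x)$ of size $d$, or the empty set if $N^\diamond(x)=\emptyset$. A \emph{route} is a path $x_0\cdots x_m$ with $x_{i+1}\in\Gamma^+(x_i)\cup\Gamma^-(x_i)$ for all $i<m$. We build an embedding $f$ one vertex at a time. First map $r$ to a vertex having neighbors of the signs required by the children of $r$. Then embed the core branch by branch, in breadth-first order within each branch, always taking siblings by increasing position. Finally, embed the other vertices $v$ by decreasing $|T_v|$. Put
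\[
j(v)=\min\{b-1,\lfloor\log_\theta|T_v|\rfloor\}.
\]
Every $u$ preceding $v$ satisfies $|T_u|\ge\theta^{j(v)}$, and $\rho(v)\le j(v)$ for every non-root $v$ that is not heavy.

At a given moment, a path in $D$ is \emph{free} if none of its internal vertices is occupied. An \emph{$(i,j)$-link} between distinct embedded vertices $u,w$ is a free path from $f(u)$ to $f(w)$ formed by a route of length at most $i$ from $f(u)$ and a route of length at most $j$ from $f(w)$. The common last vertex of the two routes is its \emph{junction}.

Suppose that $v$ is the next vertex. Write $p=\hat v$ and $x=f(p)$, and let $\diamond$ be such that $v\in N_T^\diamond(p)$. The vertices of $\Gamma^\diamond(x)$ are the \emph{options} for $v$. There are $d$ of them, also in the antidirected case, where $f(\hat p)\in N^\diamond(x)$ if $p\ne r$. An option $y$ is
\begin{itemize}
\item \emph{shadowed} if it leads from $x$ to the image of an embedded neighbor of $p$;
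\item \emph{$j$-blocked} (by $u$) if it is not shadowed and some $(j+1,\rho(u))$-link between $p$ and an embedded vertex $u$ begins with $xy$.
\end{itemize}
Every occupied option is shadowed or $0$-blocked. For an unoccupied option $y$, let $\Phi(v,y)$ be the sum of $\kappa^{-h}$ over all triples $(u,i,h)$ such that
\begin{itemize}
\item $u\ne p$ is an embedded vertex in the branch of $v$, $0\le i\le\rho(u)$ and $0\le h\le b-i$;
\item $v$ has a heavy descendant at distance exactly $h$;
\item some free path from $y$ to $f(u)$ has length exactly $b+h+i$.
\end{itemize}
This sum is $0$ unless $v$ is guided. An option $y$ is \emph{admissible} if it is neither shadowed nor $\rho(v)$-blocked, and $\Phi(v,y)<1$. Let $A(v)$ be the number of admissible options. The procedure makes a \emph{stop of type I} if more than $s$ options are $j(v)$-blocked. Failing that, it makes a \emph{stop of type II} if $v$ is guided and $A(v)<\eta q$. Otherwise, it chooses $f(v)$ uniformly among the admissible options and records the number $\Phi(v)=\Phi(v,f(v))$.

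Put $\pi(v)=1/(\eta q)$ if $v$ is guided, and $\pi(v)=\iota(i)/\theta$ if $v$ is unguided and has position $i$. We say that $v$ \emph{aims at} $z\in V(D)$ if $v$ gets embedded and $f(v)$ leads from $f(\hat v)$ to $z$. A set aims at $z$ if all its members do.

\begin{lemma}\label{lem-step}
Whenever the procedure does not stop at $v$, we have $A(v)\ge1/\pi(v)>0$. If it never stops, then $f$ is an embedding of $T$.

Furthermore, let $W\subseteq V(T)\setminus\{r\}$, and for $w\in W$ let $z_w\in V(D)$ be determined by the steps preceding that of $w$. Let $\mathcal E$ be the event that every $w\in W$ aims at $z_w$. Then
\begin{equation}\label{eq-prob}
\mathbb E\Bigl[\mathbf 1_{\mathcal E}\prod_{w\in W}A(w)\Bigr]\le1
\qquad\text{and}\qquad
\mathbb P(\mathcal E)\le\pi(W):=\prod_{w\in W}\pi(w).
\end{equation}
Both bounds also hold conditionally on any history ending before the first step in $W$.
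\end{lemma}
\begin{proof}
The procedure maintains that there is no $(\rho(u),\rho(w))$-link between nonadjacent vertices $u,w$. Indeed, if such a link arose between the new vertex $v$ and some $u\ne p$, then adding the edge $xf(v)$ would show that $f(v)$ was $\rho(v)$-blocked.

Let $v$ be unguided with position $i$. At most $\min\{i,q\}$ neighbors of $p$ are embedded, so by Lemma \ref{lem-lead} at least $\max\{d-i,1\}$ options are not shadowed. If $v$ is not late, then $A(v)\ge d-i-s$. This is at least $(d-i)/2$, and at least $\theta$ when $i\le s$. If $v$ is late, then $\rho(v)+1\le\rho(p)$. An option could then be $\rho(v)$-blocked only by a neighbor of $p$, through a link of length at most $2b\le\ell$, but such an option is shadowed. So $A(v)\ge\max\{d-i,1\}$. In all cases, $A(v)\ge\theta/\iota(i)$. Admissible options are unoccupied, so $f$ is injective.

By Lemma \ref{lem-lead}, given the past, $w$ aims at $z_w$ with probability at most $1/A(w)$. Successive conditioning gives \eqref{eq-prob}.
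\end{proof}

At any moment, let $Z$ be the set of last vertices of routes of length at most $\ell$ starting at occupied vertices. A vertex of $D$ is \emph{known} if it lies in $\langle\langle Z\rangle\rangle$. Since $|Z|\le n(2d)^{\ell+1}\le q^{4\ell}$, Lemma \ref{lem-lead} shows that at most $q^{20\ell}$ vertices ever become known. To take a union bound over them, we list them in the order in which they become known, and for each place in the list condition on the history up to the moment it is filled.

\begin{lemma}\label{lem-tail}
The probability of a stop of type I is at most $1/q$.
\end{lemma}
\begin{proof}
Suppose that such a stop occurs at $v$, and put $j=j(v)$. Consider an option $y$ that is $j$-blocked by $u$, and let $h_u=\ell-j-1-\rho(u)$. Note that $h_u\ge0$, and $h_u\ge1$ if $u\ne r$. Extend the link from $x$ to $f(u)$ along the images of the ancestors of $u$, for $h_u$ steps or until $f(r)$ is reached. This does not return to $x$, since otherwise $y$ would lead to the image of a child of $p$. So we obtain a path of length at most $\ell$. By Lemma \ref{lem-lead}, the paths obtained from distinct options share only $x$.

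At least $s$ of these paths do not end at $f(r)$. They give $s$ disjoint chains $C(u,h_u)$ aiming at $x$. Consider the two chains whose tops are embedded first. Once both tops are embedded, the junctions of the two links lie in $Z$. These junctions are joined by a path through $x$ of length at most $2(j+1)\le\ell$. Thus, $x$ becomes known before any vertex of the other $s-2$ chains is embedded.

Let $\mathcal W_j$ consist of the chains $C(u,h_u)$ with $u\ne r$ and $|T_u|\ge\theta^j$ that contain at most one guided vertex, together with the pairs formed by a guided vertex and its nearest guided proper ancestor. Each of our chains contains a member of $\mathcal W_j$. There are at most $(b+1)(\nu+3)$ guided vertices, and $n\le2\theta^a$. So Lemma \ref{lem-weight} and $j\le b-1$ give
\[
\sum_{W\in\mathcal W_j}\pi(W)
\le\frac{2n\theta^{j+1-\ell}}{\eta}\Bigl(\frac n{\theta^j}\Bigr)^{1/10}+\frac{(b+1)(\nu+3)}{(\eta q)^2}
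\le\frac{3nq^{1/5}}{\eta\theta^a}+1\le q^{1/4}.
\]
Here we used that $n/(\eta\theta^a)$ is at most $2$ in settings (A) and (B), and at most $4/\varepsilon$ in setting (C). Take a union bound over $j$, the known vertex $x$, and the families of $s-2$ disjoint members of $\mathcal W_j$. By \eqref{eq-prob} and $s\ge\sqrt{C_0}\,\ell$, the probability in question is at most
\[
bq^{20\ell}\,\frac{q^{(s-2)/4}}{(s-2)!}\le q^{21\ell-(s-2)/5}\le\frac1q.\qedhere
\]
\end{proof}

For a guided vertex $v$, call an unshadowed option $y$ \emph{crossed}, with \emph{witness} $(u,i)$, if the following holds. The vertex $u$ lies in an earlier branch and is not heavy, $i\le\rho(u)$, and there is a link between $p$ and $u$ that begins with $xy$ and whose routes from $x$ and $f(u)$ have lengths exactly $b+1$ and $i$. By Lemma \ref{lem-lead}, $u$ determines $y$. Let $Y(v)$ be the number of crossed options.

\begin{lemma}\label{lem-count}
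Suppose that the procedure reaches a guided vertex $v$ in a branch $B$ and makes no stop of type I there. Then
\[
d-A(v)\le\begin{cases}
s+\nu+g+Y(v)&\text{if }p=r,\\
s+11+\kappa\Phi(p)+\lambda^b\alpha(B)+g+Y(v)&\text{if }p\ne r.
\end{cases}
\]
\end{lemma}
\begin{proof}
Discard the options that are $(b-1)$-blocked or lead from $x$ to the image of a heavy vertex outside $B$. There are at most $s+g-g(B)$ of them. If $p=r$, then at most $\nu$ options are shadowed and all values $\Phi(v,y)$ vanish. Any other remaining option that is not admissible is crossed, which proves the first bound.

Let $p\ne r$. Let $U$ be the set of vertices of $B$ preceding $p$, and $Q$ the set of vertices strictly between $p$ and $v$ in the order. Discard also the at most $|Q|+2$ options leading from $x$ to the image of a vertex of $Q\cup\{r,\hat p\}$. The remaining options are neither shadowed nor occupied.

Suppose that $(u,i,h)$ contributes to $\Phi(v,y)$ for a remaining option $y$. Adding the edge $xy$ gives a free path of length $b+h+i+1\le\ell$ from $x$ to $f(u)$. Hence, $u\in U\setminus\{\hat p\}$, and $u$ determines $y$. If $h+i<b$, then $(u,i,h+1)$ contributed to $\Phi(p)$. If $h+i=b$, then $\kappa^{-h}$ equals $1$ for $i=b$ and is at most $\lambda^b\theta^{i-b}$ for $i<b$. Summing over the remaining options, we obtain
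\[
\sum_y\Phi(v,y)\le\kappa\Phi(p)+\lambda^b\omega(U)+g(U).
\]
This bounds the number of those with $\Phi(v,y)\ge1$.

Now let $y$ be a remaining option with $\Phi(v,y)<1$ that is not admissible. Then $v$ is heavy, and $y$ is $b$-blocked by some $u$ through a link whose routes have lengths $b+1$ and $i\le\rho(u)$. We have $u\ne r$. Also $u\notin B$, since otherwise $(u,i,0)$ would contribute $1$ to $\Phi(v,y)$. So $u$ is not heavy, and $y$ is crossed.

It remains to show that $|Q|+\lambda^b\omega(U)+g(U)\le\lambda^b\alpha(B)+g(B)+9$. Because the order is breadth-first, the trees $T_w$ with $w\in Q$ are disjoint from each other and from $U$. Let $Q_0$ be the set of $w\in Q$ for which $T_w$ has no heavy vertex. Then $|Q\setminus Q_0|+g(U)\le g(B)$. Apply Lemma \ref{lem-core} to $U$ together with the heavy vertices of $B$. The corresponding sets $P_u$ miss at least $|Q_0|\theta^b$ vertices of $B$, so $\omega(U)+|Q_0|\le\alpha(B)+3$. As $1\le\lambda^b<3$, the required inequality follows.
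\end{proof}

Our last lemma supplies all the upper bounds. It holds for every $\ell\ge2$ and $d\ge3$.

\begin{lemma}\label{lem-construction}
Let $c_1,\dots,c_t\in\{0,\dots,q\}$, where $c_j=0$ for $j\le2\ell$ and $c_t=q$. Let $m$ be the number of nonzero terms, and put
\[
\Lambda=\max_{2\ell<j\le t}\ c_j\prod_{i=1}^{a-1}(q-c_{j-i}).
\]
There are a digraph $D$ of girth at least $2\ell+1$ with $\delta^0(D)\ge d$, and an oriented tree $T$ with $\Delta(T)\le d$, such that $D$ does not contain $T$ and
\[
|E(T)|\le2\Lambda+2m(q+\dots+q^b)+O(q^{a-1}+t),
\]
with an absolute implied constant. If $c_j=0$ whenever $j+b$ is odd, then $D$ can be taken to be an oriented graph.
\end{lemma}
\begin{proof}
We first define two rooted trees $F$ and $J$. In the complete $q$-ary tree of depth $t+b$, call the root \emph{alive}. For $j=1,\dots,t$, declare $c_j$ children of each alive vertex of depth $j-1$ \emph{dead}, and the others alive. Every path from the root to depth $t$ contains exactly one dead vertex. For each dead $y$, choose a descendant $z_y$ at distance $b$ and delete all proper descendants of $z_y$. The resulting tree is $F$. To obtain $J$, take a path $w_0\cdots w_t$ from the root of the complete $q$-ary tree, and add all descendants within distance $b$ of each $w_j$ with $c_j>0$. Then $|E(J)|\le t+m(q+\dots+q^b)$.

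If $c_j=0$ whenever $j+b$ is odd, direct every edge of $F$ and $J$ toward its end of even depth. Otherwise, in both trees direct the edges at the root toward the root. Direct the other edges of $J$ away from the root. In $F$, direct the edge at each $z_y$ toward $z_y$, and replace every remaining edge with two opposite arcs. In both versions, the root of $F$ and all $z_y$ have out-degree $0$. Moreover,
\begin{quote}
$(*)$ if the children of the vertices of depth $j\ge1$ in $J$ are their $\diamond$-neighbors, then for each non-leaf $z$ of depth $j$ in $F$, the set $N_F^\diamond(z)$ consists of the parent and the $q$ children of $z$.
\end{quote}

Put $L=\Lambda+34q^{a-1}$. We label the dead vertices by $\phi(y)\in\{1,\dots,L\}$ so that
\begin{equation}\label{eq-label}
\dist_F(y,y')+|\phi(y)-\phi(y')|\ge2a+1\qquad(y\ne y').
\end{equation}
This can be done greedily by increasing depth. At most $q^{\lfloor h/2\rfloor}$ vertices are at distance $h$ from $y$ and no deeper than $y$. For $h<2a$, each of them excludes at most $2(2a-h)+1$ labels, so together they exclude at most $\sum_{i=0}^{a-1}8(a-i)q^i\le32q^{a-1}$. At distance $2a$ from $y$, there are at most $q^{a-1}$ vertices of smaller depth and at most $\Lambda$ dead vertices of the same depth. Each excludes at most one label, so a label remains for $y$.

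Let $M=2(t+b)$, and let $H$ be the complete $d$-ary out-tree of depth $L+M+2$, with root $o$. For each vertex $e$ of $H$ of depth $L+1$ or $L+2$, take a copy of $F$. Identify its root with $e$, and each $z_y$ with the ancestor of $e$ of depth $\phi(y)$. The other vertices of the copy are \emph{inner}. Next, at every vertex other than $o$ whose in-degree is less than $d$, root a new complete $d$-ary in-tree of depth $M$. Call the new vertices \emph{feeders}, and the whole digraph $R$.

We check that $R$ has girth at least $2\ell+1$. A cycle of $R$ consists of paths in $H$ and at least one passage through a copy of $F$. A passage from the root to some $z_y$ has length more than $2\ell$. One from $z_y$ to $z_{y'}$ has length $2b+\dist_F(y,y')\ge\ell+1$. Thus, a cycle of length at most $2\ell$ has a single passage, which is of the second kind. By \eqref{eq-label}, its length is then at least $2b+2a+1=2\ell+1$, a contradiction.

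A \emph{bundle} is a set of $d$ parallel arcs. Add to $R$ vertices $h_1,\dots,h_M$ and bundles $h_1\to\dots\to h_M\to o$. Add a bundle from each leaf of $H$ to $o$, and a bundle to $h_1$ from every other vertex of $R$ of out-degree less than $d$. Take a disjoint copy of all this with every arc reversed, and denote it by bars. Finally, for each leaf $z$ of an attached in-tree, add bundles $\bar h_1\to z$ and $\bar z\to h_1$. The resulting multidigraph $D_0$ has minimum semidegree at least $d$.

Since free groups are residually finite, there is a finite group $G$ with elements $\beta_e$, one for each bundle arc $e$, such that no nonempty reduced word of length at most $2\ell$ in them is trivial. Define $D$ on $V(D_0)\times G$ as follows. Each arc $e=(x,y)$ gives the arcs from $(x,\xi)$ to $(y,\xi\beta_e)$ for all $\xi\in G$, where $\beta_e=1$ for arcs outside bundles. We say that $(x,\xi)$ lies \emph{over} $x$, and use the words inner and feeder accordingly. Degrees are preserved. A cycle of $D$ using bundle arcs gives a nonempty trivial word, which is reduced because the cycle repeats no arc. Such a cycle therefore has length more than $2\ell$, and every other cycle lies in a copy of $R$ or $\bar R$. Hence, $D$ has no parallel arcs and has girth at least $2\ell+1$. It is an oriented graph if $F$ is.

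An \emph{arm} at $x_0$ consists of a path
\[
x_0\leftarrow x_1\leftarrow\dots\leftarrow x_M\to y_1\to\dots\to y_{M+L+2}
\]
and a copy of $J$ rooted at its last vertex. Let $T$ consist of a directed path on $4M+3$ vertices, an arm at its last vertex, and a reversed arm at its first vertex. Then $\Delta(T)\le d$ and $|E(T)|=2L+2|E(J)|+8M+6$, which is within the stated bound.

Suppose that $T\subseteq D$. Let $X$ and $\bar X$ be the sets of vertices over $H$ and $\bar H$. No arc leaves $X$, and none enters $\bar X$. A directed path avoiding both sets has at most $4M$ vertices: at most $M$ each over the $\bar h_i$, over one attached tree, over one copy of $F$ or its reverse, and over the $h_i$. So the central path of $T$ has its last two vertices in $X$ or its first two in $\bar X$. By symmetry, assume the former, and consider the arm at its last vertex $x_0$.

If $x_0$ is not over $o$, then its only in-neighbor in $X$ is on the central path, so $x_1$ is inner or a feeder. A path of inner vertices has fewer than $M$ vertices, so $x_M$ is a feeder. If $x_0$ is over $o$, then $x_M$ is a feeder, or is over $h_1$, or is over a vertex of $H$ of depth $L+3$. In the last two cases, $y_M$ is over $o$. If $x_M$ is a feeder, then $x_{M-1}$ is its only out-neighbor not over $h_1$, and so $y_{M+1}$ is over $o$.

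It follows that the root $e$ of $J$ has depth $L+1$ or $L+2$ in a copy of $H$, and that all ancestors of $e$ are on the path of the arm. Thus, $J$ avoids the parent of $e$ and all vertices $z_y$ of the copy of $F$ at $e$. The in-neighbors of $e$ are its parent and its $q$ children in $F$. The neighborhoods in $(*)$ have size $d$, so they were never enlarged. By induction on the depth, $J$ is embedded in $F$ with children going to children. Some $w_j$ then goes to a dead vertex $y$. We have $c_j>0$, so $J$ covers all descendants of $y$ within distance $b$, including $z_y$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm-1} and \ref{thm-2}}

\begin{proof}[\bfseries Proof of Theorem \ref{thm-1}]
If $\ell$ is even or $q<C_0\ell^2$, then $q^a/\ell\le\sqrt{C_0}\,q^{\ell/2}$, and the lower bound follows from Lemma \ref{lem-LC}. Otherwise, run the procedure in setting (B). There is only one branch $B$, so no option is crossed and $\alpha(B)+g\le\nu$. All options for the child of $r$ are admissible. For any other guided $v$, Lemma \ref{lem-count} and $\Phi(p)<1$ give
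\[
A(v)\ge d-s-11-\kappa-\lambda^b\nu\ge\theta-\kappa-\frac{\theta}{2(b+1)}=\frac\theta{2(b+1)}\ge\eta q.
\]
So there is no stop of type II, and $D$ contains $T$ by Lemmas \ref{lem-step} and \ref{lem-tail}. Since $\gamma\ge1/(3\ell)$ and $\theta^a\ge q^a(1-2sa/q)\ge q^a/2$, the lower bound follows.

For the upper bound, let $m=1$ if $\ell$ is even, and $m=\min\{\lceil a/2\rceil,\lfloor\sqrt q\rfloor\}$ if $\ell$ is odd. Take $j_0\in\{2\ell,2\ell+1\}$ with $j_0+b$ even. Let $t=j_0+2m$ and $c_{j_0+2i}=\lceil q/(m-i+1)\rceil$ for $1\le i\le m$, and let all other terms be zero. Since $2(m-1)\le a-1$,
\[
\Lambda\le\max_{1\le i\le m}\ \frac{2q^a}{m-i+1}\prod_{h=1}^{i-1}\Bigl(1-\frac1{m-h+1}\Bigr)=\frac{2q^a}m .
\]
Also $mq^b\le q^{\ell/2}$ and $t=O(\ell)=O(q^{\ell/2})$. Lemma \ref{lem-construction} now gives an oriented graph of girth at least $2\ell+1$ missing a tree with $O(q^{\ell/2}+q^a/\ell)$ edges.
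\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm-2}]
Let $\ell=2b$. In setting (A) no vertex is guided, so Lemmas \ref{lem-step} and \ref{lem-tail} give $\tau(\ell,d)\ge2\theta^b-2$. The sequence used above has $m=1$ and $\Lambda=q^b$, which gives $\tau(\ell,d)\le(4+o(1))d^b$.

From now on, let $\ell=2b+1$. Apply Lemma \ref{lem-construction} with $m=\lfloor\sqrt q\rfloor$, $t=2\ell+m$ and $c_{2\ell+i}=\lceil iq/m\rceil$ for $1\le i\le m$. Consecutive terms differ by $o(q)$, and $\max_{0\le\xi\le1}\xi(1-\xi)^b=\gamma$. Thus, $\Lambda\le(\gamma+o(1))q^{b+1}$, and $\tau(\ell,d)\le(2\gamma+o(1))d^{b+1}$.

For the matching lower bound, fix $\varepsilon$ and run the procedure in setting (C). By Lemma \ref{lem-tail}, it suffices to show that a stop of type II has probability $o(1)$. Fix $\sigma>0$, small in terms of $\ell$ and $\varepsilon$. Implied constants may now depend on $\ell$, $\varepsilon$ and $\sigma$. Note that $\pi(w)=O(1/q)$ for all $w\in K\setminus\{r\}$.

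Call a core vertex \emph{special} if it is the root, is guided, or has at least two children in $K$. Call it \emph{plain} if it has no special ancestor within distance $\ell$. By \eqref{eq-branching} and \eqref{eq-omega}, there are $O(q)$ special vertices, and any set $U\subseteq K$ has at most $|U|+\nu$ children in $K$. Hence, only $O(q)$ core vertices are not plain. If $u$ is plain and $h\le\ell$, then $\pi(C(u,h))=\theta^{-h}$. Such chains are disjoint for distinct plain vertices whose depths are congruent modulo $\ell$.

\begin{claim}\label{cl-1}
With probability $1-o(1)$, the following hold for every vertex $x$ that becomes known, counting only vertices and chains embedded entirely after that moment.
\begin{itemize}
\item[(i)] At most $\sigma q$ core vertices that are not plain aim at $x$.
\item[(ii)] Let $1\le h\le b$, and let $U$ be $K\cap B$ or $K\setminus B$ for a branch $B$. There are at most $\theta^{h-1}(\omega(U)+\sigma q)$ pairs $(u,i)$ such that $u\in U$ is plain, $0\le i\le\min\{\rho(u),b-h\}$, and $C(u,b+1-h-i)$ aims at $x$.
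\end{itemize}
\end{claim}

Suppose that events $\mathcal E_i$ satisfy $\mathbb P(\bigcap_{i\in S}\mathcal E_i)\le\prod_{i\in S}p_i$ for every index set $S$, and put $\mu=\sum_ip_i$. The number $X$ of them that occur satisfies $\mathbb E(1+\xi)^X\le e^{\xi\mu}$ for all $\xi\ge0$. As in \cite{PS}, this yields the Chernoff bound $\mathbb P(X\ge\mu+t)\le\exp(-t^2/(2\mu+2t))$.

By \eqref{eq-prob}, this bound applies in (i) with $\mu=O(1)$ and $t=\sigma q$. In (ii), split the pairs into at most $\ell^2$ classes according to $i$ and the depth of $u$ modulo $\ell$. The chains in one class are disjoint, and the values of $\mu$ for the classes sum to at most $\theta^{h-1}\omega(U)=O(q^h)$. Take $t=\sigma q\theta^{h-1}/\ell^2$ in each class. Every failure probability is $e^{-\Omega(q)}$, and a union bound over the $q^{O(1)}$ choices proves Claim \ref{cl-1}.

\smallskip
Next consider a witness $(u,i)$ at the step of a guided vertex $v$, with $x=f(\hat v)$. If $u$ is plain, let $u^*$ be the top of $C(u,b-i+2)$. Call the witness \emph{timely} if $u$ is plain and $x$ is known immediately after $u^*$ is embedded.

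\begin{claim}\label{cl-2}
With probability $1-o(1)$, at the step of every guided vertex at most $\sigma q$ options have a witness that is not timely.
\end{claim}

We first show that the steps of plain vertices are nearly unrestricted. For a plain vertex $w$ that gets embedded, let $X(w)\le s$ be the number of $\rho(w)$-blocked options at its step. Let $\Sigma$ be the sum of these numbers. Suppose that such an option is blocked by $u$. Then $u\in K$, and $u$ blocks no other option at this step. Put $h=2b-\rho(w)-\rho(u)$. The link has length at most $\ell-h$. As the option is not shadowed, the path $P$ in $T$ from $\hat w$ to $u$ has length at least $h+2$.

The embedded vertices of $P$ always form a subpath. Each of the last $h$ vertices of $P$ to be embedded extends this subpath at one end, which is its parent. It aims at the image of the other end, by way of the link and the images of the at most $h$ edges of $P$ outside the subpath. By \eqref{eq-prob}, this has probability $O(q^{-h})$. Hence, by \eqref{eq-omega},
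\[
\mathbb E\Sigma=O\Bigl(\Bigl(\sum_{u\in K}\theta^{\rho(u)-b}\Bigr)^2\Bigr)=O(q^2).
\]
So the event $\mathcal G$ that $\Sigma\le q^2\sqrt{\ln q}$ has probability $1-o(1)$.

Fix a guided vertex $v$, and let $r=p_0,p_1,\dots,p_t=\hat v$ be the path to its parent. Consider the sequences $\mathbf x=(x_0,\dots,x_t)$ with $x_0=f(r)$ in which each $x_j$ with $j\ge1$ lies in the set $\Gamma^\diamond(x_{j-1})$ of the required sign and, if $j\ge2$, does not lead from $x_{j-1}$ to $x_{j-2}$. Let $d_j\in\{q,d\}$ be the number of choices for $x_j$ given the earlier terms. Then $\sum_{\mathbf x}\prod_jd_j^{-1}=1$. If the path gets embedded, its image is such a sequence. We have $A(p_j)=d_j-X(p_j)\ge d_je^{-2X(p_j)/q}$ if $p_j$ is plain, and $A(p_j)=\Omega(d_j)$ for the $O(q)$ other values of $j$. Therefore, on $\mathcal G$,
\begin{equation}\label{eq-ratio}
\prod_{j=1}^tA(p_j)\ge e^{-O(q\sqrt{\ln q})}\prod_{j=1}^td_j .
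\end{equation}

Now fix $\mathbf x$, put $x=x_t$, and let $\Gamma^\diamond(x)$ be the corresponding set of options for $v$. At any moment, let $S$ be the set of second vertices of paths of length $b$ from $\Gamma^\diamond(x)\setminus\langle Z\rangle$ to $Z$. Two such paths from the same vertex $y$ whose second vertices are distinct and have the same sign would share only $y$, by Lemma \ref{lem-lead}. This would put $y$ in $\langle Z\rangle$. Thus, $|S|\le2d$. Consider the following events, where $u$ ranges over the core vertices of the branches preceding that of $v$.
\begin{itemize}
\item For $u$ not plain: the set $\{u\}$ aims at $x$.
\item For $u$ plain, $0\le i\le\rho(u)$ and $1\le k\le2d$: the chain $C(u,b-i+2)$ aims at the $k$th element of $S$. Here $S$ is taken immediately after the top of the chain is embedded, and is listed in a fixed order.
\end{itemize}
The values of $\pi$ on the sets involved, summed over all these events, total at most $O(q)\cdot O(1/q)+2d\theta^{-2}\omega(K)=O(1)$.

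Suppose that the path has image $\mathbf x$, and that an option $y$ has a witness $(u,i)$ that is not timely. If $u$ is not plain, then $u$ aims at $x$, because the link has length at most $\ell-1$ and $u$ is not adjacent to $\hat v$. If $u$ is plain, consider the moment immediately after $u^*$ is embedded. The junction of the link then lies in $Z$, as it ends a route of length $b+2\le\ell$ from $f(u^*)$. At most one option belongs to $\langle Z\rangle$ while $x$ is not known. For any other $y$, the vertex $y'$ following $y$ on the link lies in $S$. The path from $f(u^*)$ down to $f(u)$ and along the link to $y'$ has length $(b-i+2)+(b+i-1)=\ell$. So $C(u,b-i+2)$ aims at $y'$.

Assume that more than $\sigma q$ options have a witness that is not timely. Classify the corresponding distinct vertices $u$ as not plain, or as plain with a given depth modulo $\ell$. The largest class shows that $m=\lfloor\sigma q/(2\ell)\rfloor$ of the above events occur, on sets disjoint from each other and from $\{p_1,\dots,p_t\}$. Apply the first inequality of \eqref{eq-prob} to the union of these sets and $\{p_1,\dots,p_t\}$, with $z_{p_j}=x_j$, and use \eqref{eq-ratio}. Summing over $\mathbf x$ and the choices of $m$ events, we find that our assumption and $\mathcal G$ hold together with probability at most
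\[
e^{O(q\sqrt{\ln q})}\sum_{\mathbf x}\prod_{j=1}^td_j^{-1}\cdot\frac{O(1)^m}{m!}=e^{-\Omega(q\ln q)}.
\]
There are $O(q)$ guided vertices, so Claim \ref{cl-2} follows.

\smallskip
Assume that the conclusions of both claims hold. Let the procedure reach a guided vertex $v$ in a branch $B$ without making a stop of type I there. Write $p=\hat v$, $x=f(p)$ and $\alpha=\alpha(B)$. For a timely witness $(u,i)$, the chain $C(u,b-i)$ is embedded after $x$ becomes known and aims at $x$. So Claim \ref{cl-2}, Claim \ref{cl-1}(ii) with $h=1$, and \eqref{eq-omega} give
\begin{equation}\label{eq-Y}
g+Y(v)\le\nu-\alpha+2\sigma q+3.
\end{equation}
We apply Lemma \ref{lem-count} in three cases, recalling that $\nu\le(2-\varepsilon)\gamma\theta$.

\smallskip
\noindent\textbf{Case 1.} $p=r$.

By \eqref{eq-omega}, $\alpha\ge-3$. Using \eqref{eq-Y} and $\gamma\le1/4$, we get
\[
d-A(v)\le2\nu+2\sigma q+o(q)\le(1-\varepsilon/2)\theta+2\sigma q+o(q).
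\]

\noindent\textbf{Case 2.} $p\ne r$, and $x$ is not known before the first vertex of $B$ is embedded.

No witness is timely, so $Y(v)\le\sigma q$. Since $\lambda^b\ge2$, \eqref{eq-root} gives $\lambda^b\alpha+g\le\lambda^b\nu/2\le(1-\varepsilon/2)\theta/(b+1)$. As $\Phi(p)<1$ and $\kappa=\theta-\theta/(b+1)$,
\[
d-A(v)\le\Bigl(1-\frac\varepsilon{2(b+1)}\Bigr)\theta+\sigma q+o(q).
\]

\noindent\textbf{Case 3.} $p\ne r$, and $x$ is known before the first vertex of $B$ is embedded.

Let $(u,i,h)$ contribute to $\Phi(p)$. Then $h\ge1$, because $\Phi(p)<1$. The free path from $x$ to $f(u)$ has length $b+h+i\le\ell-1$. So $u$ aims at $x$, and if $u$ is plain, so does $C(u,b+1-h-i)$. Each $u$ occurs in at most $\ell^2$ triples. Claim \ref{cl-1} and \eqref{eq-omega} therefore give
\[
\kappa\Phi(p)\le\ell^2\sigma q+(\alpha+3+\sigma q)\sum_{h=1}^b\lambda^{h-1}.
\]
By \eqref{eq-root}, $\alpha\le\nu/2$. Also $2+\sum_{h=1}^b\lambda^h=(b+1)\lambda^b-(b-1)\le1/\gamma$. Together with \eqref{eq-Y}, this yields
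\[
d-A(v)\le\nu+\alpha\sum_{h=1}^b\lambda^h+2\ell^2\sigma q+o(q)
\le(1-\varepsilon/2)\theta+2\ell^2\sigma q+o(q).
\]

In each case, $A(v)\ge\varepsilon q/(4b+4)=\eta q$ when $\sigma$ is small and $q$ is large. Hence, with probability $1-o(1)$ the procedure never stops, and $D$ contains $T$. As $\varepsilon$ was arbitrary and $\theta\sim d$, we conclude that $\tau(2b+1,d)\ge(2\gamma-o(1))d^{b+1}$.
\end{proof}

\end{document}
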